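\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Ho}{H}
\DeclareMathOperator{\Eis}{Eis}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\Zh}{\widehat{\Z}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
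\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\fS}{\mathfrak S}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}

\title{High-dimensional rational cohomology of $\Gamma_{0,n}^+(p)$ for all primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute $\Ho^{\binom n2}(\Gamma_{0,n}^+(p);\Q)$ for every $n$ and every prime $p$. It is zero for $n\geq 6$, and this bound is optimal. More generally, the cohomology in codimension $k$ is zero for $n\geq k+6$. We also describe the top-dimensional cohomology at arbitrary level in terms of Dirichlet characters and cusp forms on $\GL_2$ and $\GL_3$, and we deduce a dimension formula for principal congruence subgroups.
\end{abstract}
\tableofcontents

\section{Introduction}

By Borel--Serre \cite{BS}, a finite-index subgroup of $\SL_n(\Z)$ has no rational cohomology above degree $\nu_n=\binom n2$. We study the cohomology at and near this degree. Let $\Gamma_{0,n}^+(N)\subset\SL_n(\Z)$ be the stabilizer of the line spanned by $e_1$ modulo $N$, and let $\Gamma_{1,n}^+(N)$ be the stabilizer of $e_1$ modulo $N$.

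For a prime $p$ and $n\geq3$, Abdelnaim \cite{Abd} showed that $\Ho^{\nu_n}(\Gamma_{0,n}^+(p);\Q)=0$ if $p\leq 6n-14$ or $p\in\{2,3,5,7,13\}$, and asked for the last $n$ at which this group is nonzero. Our first theorem gives its dimension in all cases. Let $g_p$ be the genus of $X_0(p)$, and let $c_p=\dim\Ho^3_{\mathrm{cusp}}(\Gamma_{0,3}^+(p);\CC)$.

\begin{atheorem}\label{thA}
For every prime $p$, the top-dimensional cohomology has the following dimension.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c|c}
 & n=2&n=3&n=4&n=5&n\geq 6\\ \hline
\dim\Ho^{\nu_n}(\Gamma_{0,n}^+(p);\Q)&2g_p+1&2g_p+c_p&g_p+2c_p&c_p&0
\end{array}
\]
\end{atheorem}

The first two columns are classical, and $c_p=2$ for $p=53,61,79,89$ \cite{AGG}. The answer to Abdelnaim's question is therefore $2$ for $p\in\{2,3,5,7,13\}$, it is $5$ if $c_p>0$, and it is $4$ for all other primes.

Abdelnaim--Miller \cite{AM} proved vanishing in codimension $1$ for $n\geq 4p+5$ and in codimension $2$ for $n\geq 7p+8$. They considered a range independent of $p$ unlikely. We find one in every codimension. Write $\Omega(N)$ for the number of prime factors of $N$, counted with multiplicity.

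\begin{atheorem}\label{thB}
Let $N$ be squarefree and $k\geq0$. Then $\Ho^{\nu_n-k}(\Gamma_{0,n}^+(N);\Q)=0$ for $n\geq k+4\Omega(N)+2$. In particular, at prime level this group vanishes for $n\geq k+6$.
\end{atheorem}

The case $N=1$ is the Church--Farb--Putman conjecture, recently proved by Deng \cite{Deng}.

\paragraph{Steinberg modules.}
In the top degree we can treat all levels together. For $\epsilon\in\{0,1\}$, put
\[
\cH_n^\epsilon=\Ho^{\nu_n}\big(\GL_n(\Z);C^\infty(\GL_n(\Zh))\otimes{\det}^{\epsilon+n-1}\big),
\]
where $C^\infty$ denotes locally constant complex functions. This is a representation of $\GL_n(\Zh)$. If $K\subset\GL_n(\Zh)$ is open and $\det K=\Zh^\times$, Shapiro's lemma gives
\[
(\cH_n^0\oplus\cH_n^1)^K\cong\Ho^{\nu_n}(\SL_n(\Z)\cap K;\CC).
\]
The two summands correspond to the untwisted and twisted Steinberg coinvariants of \cite{Abd}.

Write $\times$ for parabolic induction. For a standard parabolic $P\subset\GL_m$, let $F_P=C^\infty(P(\Zh)\backslash\GL_m(\Zh))$. Let $\fS_m=F_B/\sum_{P\supsetneq B}F_P$, where $B$ is the Borel subgroup. An \emph{$\epsilon$-atom} is one of the following.
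\begin{itemize}
\item $\chi\fS_m=(\chi\circ\det)\otimes\fS_m$, for $m\geq1$ and a character $\chi$ of $\Zh^\times$ with $\chi(-1)=(-1)^\epsilon$.
\item The finite part $\pi_f$ of the cuspidal representation $\pi$ of $\GL_2(\A)$ attached to a newform of weight $2$.
\item The finite part $\pi_f$ of a cuspidal representation $\pi$ of $\GL_3(\A)$ with infinitesimal character $(1,0,-1)$, such that $-1$ acts on $\pi_\infty$ by $(-1)^\epsilon$.
\end{itemize}
Different $(\chi,m)$ or $\pi$ count as different atoms.

\begin{atheorem}\label{thC}
As a representation of $\GL_n(\Zh)$,
\[\cH_n^\epsilon\cong\bigoplus U_1\times\dots\times U_s.\]
The sum runs over all sequences of $\epsilon$-atoms of total rank $n$ in which no two consecutive terms are $\chi\fS_a,\chi\fS_b$ with the same $\chi$.
\end{atheorem}

Let $\Gamma_n(N)$ be the principal congruence subgroup. Let $\mathrm{Gr}_m^n(N)$ be the set of free summands of rank $m$ in $(\Z/N)^n$.

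\begin{atheorem}\label{thD}
\textup{(a)} For every $N$, the groups $\Ho^{\nu_n}(\Gamma_{1,n}^+(N);\Q)$ and $\Ho^{\nu_n}(\Gamma_{0,n}^+(N);\Q)$ vanish for $n\geq4\Omega(N)+2$. This is sharp when $N$ is a power of $53$.

\textup{(b)} For $N\geq3$, the numbers $t_n=\dim\Ho^{\nu_n}(\Gamma_n(N);\Q)$ satisfy
\[
t_n=y_n+\frac{\varphi(N)}2\sum_{m=1}^{n-1}|\mathrm{Gr}_m^n(N)|\,y_m\,t_{n-m}.
\]
Here $y_m=(-1)^{m-1}+\dim\Ho^{\nu_m}_{\mathrm{cusp}}(\Gamma_m(N);\CC)$ for $m=2,3$, and $y_m=(-1)^{m-1}$ otherwise.
\end{atheorem}

For $N=3$, part (b) gives the value $3^{\nu_n}$ of Lee--Szczarba \cite{LS}. For $N=5$ it gives the sequence $1,11,621,176331,\dots$ of Miller--Patzt--Putman \cite{MPP}, who obtained lower bounds for larger primes. We have no closed formula for the dimension of the cuspidal cohomology in rank $3$, and we do not prove Theorem~\ref{thB} for $k>0$ at levels that are not squarefree.

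Kontsevich--Pestun--Tschinkel \cite{KPT} predicted, for their groups of modular symbols, that nothing primitive appears beyond rank $3$. The closest theorem is due to Schwermer \cite{Sch}. He excludes cusp forms of rank at least $4$ from the top degree and constructs Eisenstein classes there. The dimension formula in the arXiv version of \cite{Sch} differs from ours for $n\geq4$, since it counts $\pi_f\times\chi\times\chi$ where we have $\pi_f\times\chi\fS_2$. Some such reduction is forced by the vanishing theorem of \cite{Abd} at $p=11$.

\paragraph{Outline.}
Our method is automorphic and rests on Franke's filtration \cite{F98}, which we recall in Section~\ref{sec:aut}. In Section~\ref{sec:fact}, we factor spaces of automorphic forms as induced modules. Section~\ref{sec:runs} treats the summand containing the constants. Its model by compact duals is due to Franke \cite{F08}, and we derive the form of it that we need. Theorems~\ref{thC}, \ref{thA} and \ref{thD} are proved in Section~\ref{sec:top}, and Theorem~\ref{thB} in Section~\ref{sec:codim}. The plan of that last proof appears at level one in Deng's paper \cite{Deng}: separate the factors by constant terms, count weights, and apply the bounds of Chenevier--Lannes. We do not use his results.

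\section{Automorphic forms}\label{sec:aut}

In this section, we fix notation and collect the results that we quote. A \emph{module of rank $n$} is a $(\gl_n,\Or(n))\times\GL_n(\A_f)$-module. For modules, $\times$ denotes normalized induction, which is exact.

\subsection{Definitions}

\begin{definition}
A \emph{block} of rank $d$ is a pair $(\sigma,c)$. Here $\sigma$ is a unitary cuspidal representation of $\GL_d(\A)$, trivial on the positive real scalars, and $c\in\R$ is the \emph{center}. The \emph{weights} of the block are the $d$ entries of the infinitesimal character of $\sigma_\infty|\det|^c$. A \emph{support} $\phi$ is a finite set of blocks whose weights, taken together, are distinct real numbers with integer differences.
\end{definition}

By unitarity, the weights of a block in a support are symmetric about its center. We call a set of consecutive weights an \emph{interval}. The trivial representation has weights $\rho_n=\{\frac{n-1}2,\dots,\frac{1-n}2\}$.

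\begin{definition}\
\begin{itemize}
\item A \emph{link} is a pair $\{(\sigma,c),(\sigma,c+1)\}\subset\phi$. Let $E=E(\phi)$ be the set of links.
\item A \emph{chain} $T$ of type $(d,m)$ and center $c_T$ consists of $m$ blocks $(\sigma,c_T+j)$ of rank $d$, for $j\in\rho_m$. Its weights form $d$ intervals of length $m$. It is \emph{large} if $d\geq2$.
\item A subset $J\subset E$ partitions $\phi$ into connected components, the \emph{$J$-chains}. A \emph{run} is an $E$-chain with $d=1$.
\item A \emph{word} $w$ is an ordering of $\phi$. Let $J(w)$ be the set of links whose block of smaller center comes first in $w$.
\end{itemize}
\end{definition}

Let $\cA_\phi$ be the module of automorphic forms on $\GL_n(\Q)\backslash\GL_n(\A)$ with cuspidal support $\phi$ \cite{FS}. We allow polynomials in $\log|\det|$. By \cite{MW89}, the discrete spectrum consists of the Speh representations $\Pi_T$ attached to chains, each with multiplicity one. Put
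\[
\cS_T=\Pi_T|\det|^{c_T}\otimes\CC[\log|\det|]\subset\cA_T,\qquad
\cI_w=\cS_{w_1}\times\dots\times\cS_{w_r}\quad\text{for a word }w=(w_1,\dots,w_r).
\]
For an ordered partition $\phi=\phi_1\sqcup\dots\sqcup\phi_s$, taking a constant term and projecting gives a map
\begin{equation}\label{eq:ct}
\cA_\phi\longrightarrow\cA_{\phi_1}\times\dots\times\cA_{\phi_s}.
\end{equation}
These maps are transitive. In particular, $f\in\cA_\phi$ has a \emph{component} $f_w\in\cI_w$ for every word $w$, and the components determine $f$ \cite[I.3.7]{MW95}. A form in $\cS_T$ has only one component, at the increasing word.

\subsection{Franke's filtration}

Given $J\subset E$, list the $J$-chains $T_1,\dots,T_s$ by weakly decreasing center, breaking ties in any way. Writing each chain in increasing order gives a word $w_J$ with $J(w_J)=J$. Put
\[\cI_J=\cS_{T_1}\times\dots\times\cS_{T_s}\subset\cI_{w_J}.\]
This module is spanned by the derivatives $D\xi_\mu|_{\mu=0}$, where $\xi_\mu$ is a flat section of the family induced from the $\Pi_{T_i}|\det|^{c_{T_i}+\mu_i}$ and $D$ is a constant-coefficient operator in $\mu$. Let $\Eis_J\colon\cI_J\to\cA_\phi$ be the linear map that forms the Eisenstein series of $\xi_\mu$, applies $D$, and takes the \emph{main value} at $0$. The main value is the constant Laurent coefficient along a fixed generic line.

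\begin{theorem}[Franke]\label{franke}\
\begin{enumerate}
\item[(a)] The map $\bigoplus_{J\subset E}\cI_J\to\cA_\phi$ given by the $\Eis_J$ is a linear bijection.
\item[(b)] We have $\Eis_J(x)_{w_J}=x$, and $\Eis_J(x)_w=0$ unless $J(w)\supset J$.
\item[(c)] Suppose that $w$ arises from $w_J$ by permuting the chains, with intertwining operator $M(\mu)$. Then $\Eis_J(D\xi_\mu|_{\mu=0})_w$ is the main value of $D(M(\mu)\xi_\mu)$.
\end{enumerate}
\end{theorem}

Part (a) is \cite[Theorem 14]{F98} combined with \cite{MW89}. The colimits in that theorem are direct sums because the weights are distinct; see \cite[Theorem 4]{Gro}. Parts (b) and (c) are the constant term formula \cite[\S6]{BL}, whose terms are indexed by the shuffles of the increasing chains.

Let $\cU$ be a family of subsets of $E$ that is closed under passing to supersets. Define the submodule
\[\cA_\phi^{\cU}=\{f\in\cA_\phi\mid f_w=0\text{ whenever }J(w)\notin\cU\}.\]

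\begin{lemma}\label{filt}
We have $\cA_\phi^\cU=\bigoplus_{J\in\cU}\Eis_J(\cI_J)$. If $J$ is minimal in $\cU$, then $f\mapsto f_{w_J}$ induces an isomorphism of modules $\cA_\phi^\cU/\cA_\phi^{\cU\setminus\{J\}}\cong\cI_J$.
\end{lemma}
\begin{proof}
Write $f=\sum\Eis_J(x_J)$. If $x_{J'}=0$ for all $J'\subsetneq J$, then $f_{w_J}=x_J$ by Theorem~\ref{franke}(b). So if $f\in\cA^\cU_\phi$, every minimal $J$ with $x_J\neq0$ lies in $\cU$. This gives one inclusion, and Theorem~\ref{franke}(b) gives the other. The same identity proves the second claim.
\end{proof}

For disjoint $L,C\subset E$, put $\cA_\phi(L,C)=\cA_\phi^{\cU}/\cA_\phi^{\cU'}$, where $\cU=\{J\mid J\supset L\}$ and $\cU'=\{J\in\cU\mid J\cap C\neq\emptyset\}$. Its graded pieces are the $\cI_J$ with $L\subset J\subset E\setminus C$. For a link $\ell\notin L\cup C$, Lemma~\ref{filt} gives an exact sequence
\begin{equation}\label{eq:ses}
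0\to\cA_\phi(L\cup\{\ell\},C)\to\cA_\phi(L,C)\to\cA_\phi(L,C\cup\{\ell\})\to0.
\end{equation}

\subsection{Cohomology and levels}

Let $U$ be a module of rank $n$ whose generalized infinitesimal character is the weight set $S$ of a support. Let $V_S$ be the irreducible finite-dimensional $\gl_n$-module whose dual has infinitesimal character $S$. We index cohomology by codimension:
\[h_k(U)=\Ho^{\nu_n-k}(\gl_n,\SO(n);U\otimes V_S).\]
We regard this as a representation of $\GL_n(\Zh)$, so it is unchanged by twisting $U$ by a real power of $|\det|$. If $S$ is an interval, then $V_S$ is a power of $|\det|$. In that case let $h_k^\epsilon(U)$ be the part on which $\Or(n)$ acts by $\sgn^{\epsilon+n-1}$. By \cite[Theorem 18]{F98} and \cite{FS},
\begin{equation}\label{eq:dec}
\Ho^{\nu_n-k}\big(\GL_n(\Z);C^\infty(\GL_n(\Zh))\otimes{\det}^{\epsilon+n-1}\big)\cong\bigoplus_{\phi\text{ with weights }\rho_n}h_k^\epsilon(\cA_\phi).
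\end{equation}
In particular, these summands vanish for $k<0$.

\begin{lemma}\label{kostant}
Let $U_1,\dots,U_s$ have weight sets $S_1,\dots,S_s$ partitioning an interval. Let $\inv$ be the number of \emph{inversions}, meaning pairs $x\in S_i$, $y\in S_j$ with $i<j$ and $x<y$. Then $h_k(U_1\times\dots\times U_s)$ is a summand of
\[\bigoplus_{k_1+\dots+k_s=k-\inv}h_{k_1}(U_1)\times\dots\times h_{k_s}(U_s).\]
If $\inv=0$, then $h^\epsilon_k(U_1\times\dots\times U_s)\cong\bigoplus_{\sum k_i=k} h^\epsilon_{k_1}(U_1)\times\dots\times h^\epsilon_{k_s}(U_s)$.
\end{lemma}
\begin{proof}
Apply Shapiro's lemma and the Hochschild--Serre spectral sequence for the nilradical $\mathfrak n$, as in \cite[III.3.3]{BW}. By Kostant's theorem and Wigner's lemma, only one constituent of $\Ho^*(\mathfrak n)$ contributes, and it has degree $\dim\mathfrak n-\inv$. With $n_i=|S_i|$, we have $\nu_n=\dim\mathfrak n+\sum\nu_{n_i}$. The first claim follows from the K\"unneth formula, on taking invariants under a finite group of components. If $\inv=0$, the constituent is $\bigwedge^{\mathrm{top}}\mathfrak n^*$. The group $\Or(n_i)$ acts on it by $\sgn^{n-n_i}$, which converts $\sgn^{\epsilon+n-1}$ into $\sgn^{\epsilon+n_i-1}$.
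\end{proof}

Let $\bar d\in\{0,1\}$ be the parity of $d$, and define
\[\kappa(d,m)=\frac{dm(dm-m-3)-\bar dm}4+1.\]
Then $\kappa(1,m)=1-m$, and $\kappa(2,1)=\kappa(3,1)=\kappa(2,2)=0$. In all other cases $dm-m\geq3$ and $\kappa(d,m)\geq1$.

\begin{lemma}\label{speh}
If $T$ has type $(d,m)$ and $h_k(\cS_T)\neq0$, then $k\geq\kappa(d,m)$.
\end{lemma}
\begin{proof}
Put $n=dm$. The polynomial factor reduces us to the $(\fsl_n,\SO(n))$-cohomology of $\Pi_{T,\infty}$. The representation $\sigma_\infty$ is tempered \cite[Lemme 4.9]{Clo}. Hence $\Pi_{T,\infty}$ is cohomologically induced from $\GL_m(\CC)^{\lfloor d/2\rfloor}\times\GL_m(\R)^{\bar d}$ \cite{Speh}. Modulo scalars, the symmetric spaces of $\GL_n(\R)$ and of this group have dimensions $\frac{n^2+n}2-1$ and $\frac{nm+\bar dm}2-1$. By \cite{VZ}, there is no cohomology above the average of these two numbers, which is $\nu_n-\kappa(d,m)$.
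\end{proof}

Let $K_1(N)\subset\GL_n(\Zh)$ be the stabilizer of $e_1$ modulo $N$, and let $K_0(N)=\Zh^\times K_1(N)$.

\begin{lemma}\label{level}
There is a natural isomorphism
\[(U_1\times\dots\times U_s)^{K_1(N)}\cong\bigoplus_{N_1\cdots N_s=N}U_1^{K_1(N_1)}\otimes\dots\otimes U_s^{K_1(N_s)}\]
for smooth representations $U_i$ of $\GL_{n_i}(\Zh)$. If $N$ is squarefree, the same holds for $K_0$.
\end{lemma}
\begin{proof}
We may take $s=2$. The parabolic acts on primitive vectors modulo $N$ by $(v_1,v_2)\mapsto(g_1v_1+uv_2,g_2v_2)$. The orbits are classified by the order $N_2$ of $v_2$. With $N_1=N/N_2$, the stabilizer of $(e_1,N_1e_1)$ projects onto $K_1(N_1)\times K_1(N_2)$. Now apply Mackey's formula. If $N$ is squarefree, then $N_1$ and $N_2$ are coprime, and we take $\Zh^\times$-invariants.
\end{proof}

\section{Factorizations}\label{sec:fact}

In this section, we give conditions under which \eqref{eq:ct} induces an isomorphism.

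\begin{definition}
Disjoint chains $T,T'$ \emph{commute} if the intertwining operators in both directions between $\Pi_T|\det|^s\times\Pi_{T'}|\det|^{s'}$ and $\Pi_{T'}|\det|^{s'}\times\Pi_T|\det|^s$ are holomorphic at $(s,s')=(c_T,c_{T'})$ on the $K_0(N)$-fixed vectors, for all squarefree $N$.
\end{definition}

The two operators are mutually inverse. By Lemma~\ref{level}, their holomorphy on these vectors persists under further induction.

\begin{lemma}\label{commute}\
\begin{enumerate}
\item[(a)] Chains with the same center commute.
\item[(b)] If a chain $T$ is a disjoint union of chains that commute with $T'$, then $T$ commutes with $T'$.
\item[(c)] Let $(\sigma,c)$ and $(1,x)$ be blocks of a support. Suppose that $\sigma$ has even rank and has a $K_0(N)$-fixed vector for some squarefree $N$. If half of the weights of $(\sigma,c)$ lie on each side of $x$, and $|x-c|\geq\frac32$, then the two blocks commute.
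\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is Langlands' theorem that intertwining operators for discrete data are holomorphic on the unitary axis \cite{MW95}. For (b), the constant term embeds $\Pi_T|\det|^s$ in the product of its subchains, taken in increasing order. The operators for $T$ are restrictions of composites of the operators for the subchains.

For (c), assume $s=x-c>0$; the other case is symmetric. The operator on $|\cdot|^s\times\sigma$ is a product of local operators $M_v$. Since $\sigma_v$ is unitary and generic and $s>\frac12$, each $M_v$ is holomorphic and nonzero at $s$. Outside a finite set $\Sigma$ of places, they contribute $L^\Sigma(s,\tilde\sigma)/L^\Sigma(s+1,\tilde\sigma)$. This is an absolutely convergent Euler product \cite{JS}. So it suffices to show that each $M_v$ is bijective on the relevant vectors.

At infinity, $\sigma_\infty$ is a product of discrete series of $\GL_2(\R)$. Their pairs of weights are nested, and $x$ lies inside the innermost pair. By Speh's criterion \cite{Moe}, such a product with a character is irreducible. Thus $M_\infty$ is bijective.

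At a prime $p$, the representation $\sigma_p$ has conductor exponent at most $1$ and trivial central character. So it is $\tau$ or $\lambda\St_2\times\tau$, where $\St_2$ is the $p$-adic Steinberg representation, $\lambda$ is unitary and unramified, and $\tau$ is a product of unramified characters with exponents in $(-\frac12,\frac12)$ \cite{JPSS,JS}. By \cite{Zel}, $|\cdot|^s\times\sigma_p$ is irreducible unless $s=\frac32$ and $\lambda=1$. In that case $\ker M_p=\St_3|\det|^{1/2}\times\tau$. This has no $K_0(p)$-fixed vector, because $\St_3$ has conductor exponent $2$. Hence $M_p$ is injective on the fixed vectors, and the dimensions agree.
\end{proof}

Let $\phi=\phi_1\sqcup\dots\sqcup\phi_s$, and let $C$ be the set of links joining different parts. Assume that in each link of $C$, the block of larger center lies in the earlier part. Let $L\subset E\setminus C$ and $L_i=L\cap E(\phi_i)$. A \emph{misordered pair} is a pair of $J$-chains $T\subset\phi_i$, $T'\subset\phi_j$, for some $L\subset J\subset E\setminus C$, with $i<j$ and $c_T<c_{T'}$.

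\begin{proposition}\label{factor}
The constant term induces a map
\[\cA_\phi(L,C)\longrightarrow\cA_{\phi_1}(L_1,\emptyset)\times\dots\times\cA_{\phi_s}(L_s,\emptyset).\]
If there are no misordered pairs, it is an isomorphism. If all misordered pairs commute, it is an isomorphism on $K_0(N)$-fixed vectors for squarefree $N$.
\end{proposition}
\begin{proof}
The map \eqref{eq:ct} records the components at the words $w=w^1\cdots w^s$, where $w^i$ is a word of $\phi_i$. By our assumption on $C$, these satisfy $J(w)=\bigcup J(w^i)$. So the map descends as stated, and it respects the submodules defined by the families $\cU$.

By Lemma~\ref{filt} and exactness of induction, the graded piece indexed by $J$ is $\cI_J$ on the left and $\cI_{J_1}\times\dots\times\cI_{J_s}$ on the right, where $J_i=J\cap E(\phi_i)$. The map between them is $x\mapsto\Eis_J(x)_w$ for $w=w_{J_1}\cdots w_{J_s}$. Break the ties in $w_J$ as they are broken in $w$. Then $w$ is obtained from $w_J$ by interchanging exactly the misordered pairs of $J$-chains. If there are none, the map is the identity. If they commute, the operator $M(\mu)$ of Theorem~\ref{franke}(c) and its inverse are holomorphic at $0$ on the fixed vectors. They therefore induce inverse maps on Taylor coefficients.
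\end{proof}

\section{Cohomology of runs}\label{sec:runs}

In this section, $R=\{(1,x)\mid x\in\rho_n\}$ is the support of the constant functions. Write $r(Q)$ for the number of diagonal blocks of a standard parabolic $Q$.

\begin{lemma}\label{W}
There are self-dual subrepresentations $W_Q\subset F_Q$ with $F_P=\bigoplus_{Q\supset P}W_Q$ for all $P$. In particular, $W_B\cong\fS_n$. Moreover,
\[\sum_N\dim W_Q^{K_1(N)}N^{-s}=\zeta(s)(\zeta(s)-1)^{r(Q)-1},\]
so $W_Q^{K_1(N)}\neq0$ only if $r(Q)\leq\Omega(N)+1$.
\end{lemma}
\begin{proof}
The local space $F_{P,p}=C^\infty(P(\Q_p)\backslash\GL_n(\Q_p))$ is multiplicity free. Its constituents are $F_{Q,p}/\sum_{Q'\supsetneq Q}F_{Q',p}$ for $Q\supset P$ \cite[X.4]{BW}. Choosing $\GL_n(\Z_p)$-stable lifts of these quotients gives $F_{P,p}=\bigoplus_{Q\supset P}W_{Q,p}$. Let $W_Q$ be the sum of the $\bigotimes_pW_{Q_p,p}$ with $Q_p=\GL_n$ for almost all $p$ and $\bigcap_pQ_p=Q$. Each $F_P$ is self-dual, and its Dirichlet series is $\zeta(s)^{r(P)}$ by Lemma~\ref{level}. The remaining claims follow by M\"obius inversion.
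\end{proof}

\begin{proposition}\label{run}\
\begin{enumerate}
\item[(a)] We have $h_0^0(\cA_R)\cong\fS_n$ and $h_0^1(\cA_R)=0$.
\item[(b)] If $N$ is squarefree and $h_k(\cA_R(L,\emptyset))^{K_0(N)}\neq0$, then $k\geq n-1-2|L|-\Omega(N)$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Step 1: compact supports.}
Index the standard parabolics $P_I$ by subsets $I\subset\{1,\dots,n-1\}$, with $P_\emptyset=B$. The orbifold $Y=\GL_n(\Q)\backslash\GL_n(\A)/\R_{>0}\Or(n)K$ has dimension $\nu_n+n-1$ and orientation character $\sgn^{n-1}$. The closed faces of the Borel--Serre boundary of the symmetric space are contractible, and the nerve of the maximal ones is the Tits building \cite{BS}. Hence $\Ho_c^*(Y;\sgn^\epsilon)$ is computed by a cube of complexes. Its vertex $I$, placed in degree $r(P_I)-1$, is the twisted de Rham complex of $P_I(\Q)\backslash\GL_n(\A)/\Or(n)K$.

Averaging over the unipotent radicals preserves the cohomology of each vertex, by van Est's theorem, and turns the edges into constant term maps. By \cite[Theorem 18]{F98} for the Levi subgroups, we may then restrict to automorphic forms. The cube now splits by supports. Its summand $\cC$ for $R$ has vertices
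\[\cC_I=\bigoplus\cA_{\phi_1}\times\dots\times\cA_{\phi_s}\ \subset\ \cC_\emptyset=\bigoplus_w\cI_w,\]
summed over the ordered partitions of $R$ with the block sizes of $P_I$. By \cite{JS}, in both $\Ho^*$ and $\Ho^*_c$ the summand for $R$ is the generalized eigenspace of the unramified Hecke operators with the eigenvalues of the constants. Poincar\'e duality therefore makes $h_k^\epsilon(\cA_R)$ dual to the hypercohomology $\mathbb H^{n-1+k}(\gl_n,\Or(n);\cC\otimes\sgn^\epsilon)$.

\emph{Step 2: a smaller cube.}
Regard words as orderings of $\rho_n$. The \emph{length} of $w$ is the number of pairs $i<j$ with $w_i<w_j$. Put
\[\mathrm{Up}(w)=\{i\mid w_{i+1}=w_i+1\},\qquad\mathrm{Down}(w)=\{i\mid w_{i+1}<w_i\}.\]
A subset $I\subset\mathrm{Up}(w)$ divides $w$ into chains. Let $\cI_w^I\subset\cI_w$ be the product of their modules $\cS_T$, in the order given by $w$.

Filter $\cC$ by the subcubes with components only in length at least $j$. For a subset of $R$, the $J$-chains are disjoint intervals, so $w_J$ is the unique shortest word with $J(w)\supset J$. The words $w_{J_1}\cdots w_{J_s}$ arising at the vertex $I$ are exactly those with $I\subset\mathrm{Up}(w)\cup\mathrm{Down}(w)$, and each arises once. Theorem~\ref{franke} thus gives
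\[\operatorname{gr}\cC_I=\bigoplus_{w:\ I\subset\mathrm{Up}(w)\cup\mathrm{Down}(w)}\cI_w^{I\cap\mathrm{Up}(w)}.\]
If $i\in\mathrm{Down}(w)$, all edges in direction $i$ of the summand for $w$ are isomorphisms, so that summand is acyclic. Only the increasing word $w_0$ remains, and it is the longest word. Hence the subcube $(\cI_{w_0}^I)_I$ is quasi-isomorphic to $\cC$.

\emph{Step 3: compact duals.}
The module $\cI^I_{w_0}$ is the unnormalized induction from $P_I$ of the polynomials in the functions $\log|\det|$ on the diagonal blocks. Put $A_m^\epsilon=\Ho^*(\fsl_m,\Or(m);\sgn^\epsilon)$. As in Lemma~\ref{kostant}, the spectral sequence of the subcube has first page
\[\bigoplus_PF_P\otimes A_{m_1}^\epsilon\otimes\dots\otimes A^\epsilon_{m_r},\]
where $m_1,\dots,m_r$ are the block sizes of $P$. This identification restricts cochains to $\bigoplus\fsl_{m_i}$ and evaluates at $1\in\GL_n(\R)$. So the first differential is induced by the inclusions of the $F_P$ and the restrictions $A^\epsilon_{a+b}\to A^\epsilon_a\otimes A^\epsilon_b$. By Lemma~\ref{W}, the page is a direct sum of complexes
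\begin{equation}\label{eq:page}
\bigoplus_QW_Q\otimes\mathcal B_{n_1}\otimes\dots\otimes\mathcal B_{n_{r(Q)}},\qquad
\mathcal B_m=\bigoplus_{m_1+\dots+m_r=m}A_{m_1}^\epsilon\otimes\dots\otimes A_{m_r}^\epsilon,
\end{equation}
where the $n_i$ are the block sizes of $Q$. Give a class of degree $q$ with $r$ factors in $\mathcal B_m$ the \emph{codimension} $q+r-m$. This is additive, and it equals $k$ in total degree $n-1+k$.

\emph{Step 4: the cohomology of $\mathcal B_m$ has codimension at least $m-1$.}
We use the cohomology of $\mathrm{SU}(m)/\SO(m)$ \cite{Bor}. The algebra $A_m^0$ is exterior on classes $x_{4i+1}$ of degree $4i+1$, for $3\leq2i+1\leq m$. These restrict to $x_{4i+1}\otimes1+1\otimes x_{4i+1}$, where classes out of range are zero. For odd $m$ we have $A_m^1=0$. For even $m$ we have $A_m^1=\mathrm{eu}_mA_m^0$, where the Euler class $\mathrm{eu}_m$ has degree $m$ and restricts to the product of Euler classes.

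The complex $\mathcal B_m$ is dual to the rank $m$ part of the reduced bar complex of the algebra $\Lambda=\CC\oplus\bigoplus_m(A_m^\epsilon)^*$. Let $z$ span $(A_1^0)^*$ if $\epsilon=0$, and $(A_2^1)^*$ if $\epsilon=1$. Multiplication by $z$ on either side is dual to the surjection $A_m^0\to A_{m-1}^0$, respectively $A^1_m\to A^1_{m-2}$. When its kernel is nonzero, it is generated by $x_{2m-1}$, respectively by $\mathrm{eu}_mx_{2m-3}$.

Thus $z$ is a central non-zero-divisor, and in rank $m>0$ the quotient $\bar\Lambda=\Lambda/z\Lambda$ lives in degrees at least $2m-1$. The bar complex of $\bar\Lambda$ then has codimension at least its rank. By the change-of-rings spectral sequence, $\Tor^\Lambda(\CC,\CC)$ is a subquotient of $\Tor^{\bar\Lambda}(\CC,\CC)\otimes(\CC\oplus\CC z)$, with $z$ in homological degree $1$. The codimension of $z$ is its rank minus one. This proves the claim.

\emph{Step 5: conclusion.}
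The cohomology of the summand for $Q$ in \eqref{eq:page} has codimension at least $n-r(Q)$. So nothing survives in negative codimension, and in codimension $0$ only $W_B\otimes(A_1^\epsilon)^{\otimes n}$ remains. It lies in the last column and supports no differential. This proves (a). With Lemma~\ref{W}, the same bound proves (b) for $L=\emptyset$.

For general $L$, use induction on $|L|$. Write $L=L'\sqcup\{\ell\}$. By \eqref{eq:ses}, either $h_k(\cA_R(L',\emptyset))$ or $h_{k+1}(\cA_R(L',\{\ell\}))$ has a nonzero fixed vector. The first case is covered by induction. In the second, Proposition~\ref{factor} writes the module as a product for two shorter runs. Lemmas~\ref{kostant} and \ref{level} give $k+1\geq n-2-2|L'|-\Omega(N)$, which is the required inequality.
\end{proof}

\section{Top-dimensional cohomology}\label{sec:top}

\subsection{The proof of Theorem~\ref{thC}}

Let $\phi$ be a support whose weights form an interval. A \emph{cut} is a point midway between two consecutive weights such that no block and no run has weights on both sides of it. Linked blocks of rank at least $2$ interlace, so no link crosses a cut.

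\begin{lemma}\label{uncut}
If $\phi$ has no cut and $h_0(\cA_\phi)\neq0$, then $\phi$ is a single run or a single block of rank $2$ or $3$.
\end{lemma}
\begin{proof}
Suppose that $\phi$ is not a single run. Every run then has an end inside the interval. Since this end is not a cut, some block of rank at least $2$ has weights on both sides of the run.

By Lemma~\ref{filt}, we have $h_0(\cI_J)\neq0$ for some $J$. Lemmas~\ref{kostant} and \ref{speh} give
\[0\geq\inv+\sum_{J\text{-chains}}\kappa(d,m).\]
A chain of type $(1,m)$ has $\kappa=1-m$, and it forms at least $m$ inversions with a large chain surrounding it. Large chains have $\kappa\geq0$. So all chains are large, all have $\kappa=0$, and $\inv=0$. Since there is no cut, $\phi$ is one chain, of type $(2,1)$, $(3,1)$ or $(2,2)$.

It remains to exclude $\phi=\{(\sigma,\frac12),(\sigma,-\frac12)\}$ with $\sigma$ of rank $2$; compare Rohlfs--Speh \cite{RS}. Let $w$ be the decreasing word. The Eisenstein series has a simple pole along $\mu_1=\mu_2$. Multiplying it by $\mu_1-\mu_2$ and taking Taylor coefficients gives a map of modules $\cI_w\to\cA_\phi$. Its composite with $f\mapsto f_w$ is multiplication by $\mu_1-\mu_2$ on Taylor coefficients, which is onto. Its image also contains the residues $\cS_\phi$. We obtain an exact sequence
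\[0\to X\otimes\CC[\log|\det|]\to\cI_w\to\cA_\phi\to0,\]
where $X\subset\sigma|\det|^{1/2}\times\sigma|\det|^{-1/2}$ is the kernel of the residue.

The word $w$ has one inversion, so $h_0(\cI_w)=0$. Thus $h_0(\cA_\phi)$ embeds in $\Ho^7(\fsl_4,\SO(4);X)$. The constituents of $X$ at infinity lie at the end of a complementary series, so they are unitary \cite{Mil}. They are nontrivial, because the discrete series $\sigma_\infty$ has no $\SO(2)$-fixed vector. Such representations have no cohomology below the real rank $3$ \cite[V.3]{BW}. By Poincar\'e duality in dimension $9$, they have none above degree $6$. Hence $h_0(\cA_\phi)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thC}]
Divide a support $\phi$ in \eqref{eq:dec} at all of its cuts, and list the parts $\phi_1,\dots,\phi_s$ in decreasing order. Proposition~\ref{factor} gives $\cA_\phi\cong\cA_{\phi_1}\times\dots\times\cA_{\phi_s}$. The factors have no cohomology in negative codimension, so Lemma~\ref{kostant} gives
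\[h_0^\epsilon(\cA_\phi)\cong h_0^\epsilon(\cA_{\phi_1})\times\dots\times h_0^\epsilon(\cA_{\phi_s}).\]
By Lemma~\ref{uncut}, only runs and blocks of rank $2$ or $3$ contribute. A sequence of these is the list of parts of a support exactly when no two consecutive terms are runs of the same character.

Twisting Proposition~\ref{run}(a) by $\chi\circ\det$ shows that a run of length $m$ contributes $\chi\fS_m$ if $\chi(-1)=(-1)^\epsilon$, and zero otherwise. For a block of rank $2$, the space $\Ho^1(\fsl_2,\SO(2);\pi_\infty)$ has one line of each sign. For a block of rank $3$, the space $\Ho^3(\fsl_3,\SO(3);\pi_\infty)$ is a line, whose sign is given by the action of $-1\in\Or(3)$ \cite[Lemme 3.14]{Clo}. These are exactly the $\epsilon$-atoms.
\end{proof}

\subsection{The proofs of Theorems~\ref{thA} and \ref{thD}}

Suppose that an atom of rank $m$ has a nonzero $K_1(N)$-fixed vector.
\begin{itemize}
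\item If it is $\fS_m$, then $m\leq\Omega(N)+1$ by Lemma~\ref{W}.
\item If it is $\chi\fS_m$ with $\chi\neq1$, it is a summand of $\chi\times\dots\times\chi$. By Lemma~\ref{level}, $m\leq\Omega(N)$, and it has no $K_0(p)$-fixed vector for any prime $p$.
\item If it is cuspidal, then $N>1$, since $\Ho^1(\SL_2(\Z);\Q)=\Ho^3(\SL_3(\Z);\Q)=0$ \cite{LS}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thA}]
Take $K_0(p)$-invariants in Theorem~\ref{thC}. By Lemma~\ref{level}, all atoms but one must have level one, so they equal $\mathbf 1=\fS_1$. For $\epsilon=0$, the possible sequences are
\[\fS_1,\qquad\fS_2,\qquad\pi_f,\qquad\mathbf 1\times\pi_f,\qquad\pi_f\times\mathbf 1,\qquad\mathbf 1\times\pi_f\times\mathbf 1.\]
The first two each contribute one dimension, by Lemma~\ref{W}. Therefore
\[\sum_{n\geq1}\dim(\cH_n^0)^{K_0(p)}x^n=x+x^2+(1+x)^2(g_px^2+c_px^3).\]
For $\epsilon=1$, no atom has level one, so the sequence is a single atom with a $K_0(p)$-fixed vector. It is cuspidal with trivial central character, and hence has rank $2$. This contributes $g_px^2$. Adding the two series gives the table.
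\end{proof}

\begin{proof}[Proof of Theorem~\ref{thD}]
(a) Consider a sequence of atoms with ranks $m_i$ and $K_1(N_i)$-fixed vectors, where $\prod N_i=N$. The atoms $\fS_m$ satisfy $m_i\leq4\Omega(N_i)+1$, and all others satisfy $m_i\leq4\Omega(N_i)-1$. Atoms of the first kind are never consecutive, so $n\leq4\Omega(N)+1$. The vanishing for $\Gamma_{0,n}^+(N)$ follows by transfer. For sharpness, take $\pi$ of rank $3$ with a $K_0(53)$-fixed vector. The product $\mathbf 1\times\pi_f\times\mathbf 1\times\dots\times\pi_f\times\mathbf 1$ of rank $4a+1$ has trivial central character and a $K_1(53^a)$-fixed vector.

(b) Let $K(N)$ be the kernel of reduction modulo $N$, and put $\eta=\varphi(N)/2$. The group $\GL_n(\Z)$ has $\eta$ orbits on $\GL_n(\Z/N)$, each with stabilizer $\Gamma_n(N)$. So $\dim(\cH_n^0)^{K(N)}=\eta t_n$, and likewise for the cuspidal part.

Let $f_n=[\GL_n(\Z/N):B(\Z/N)]$. For $U$ of rank $n$, put $[U]=\dim U^{K(N)}x^n/f_n$. Since $|\mathrm{Gr}^n_m(N)|=f_n/(f_mf_{n-m})$, we have $[U\times U']=[U][U']$. The atom $\chi\fS_m$ has fixed vectors only when $\chi$ is defined modulo $N$, and there are $\eta$ such even characters. For each of them, M\"obius inversion in Lemma~\ref{W} gives
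\[\sum_{m\geq1}[\chi\fS_m]=\sum_{j\geq1}\theta^j,\qquad\theta=\sum_{m\geq1}(-1)^{m-1}\frac{x^m}{f_m}.\]
Theorem~\ref{thC} now yields
\[1+\eta\sum_{n\geq1}t_n\frac{x^n}{f_n}=\Big(1-\sum_\chi\theta-\sum_\pi[\pi_f]\Big)^{-1}=\Big(1-\eta\sum_{m\geq1}y_m\frac{x^m}{f_m}\Big)^{-1}.\]
To see the first equality, expand the geometric series and group consecutive factors belonging to the same $\chi$. Comparing coefficients gives the recursion.
\end{proof}

\section{Cohomology in higher codimension}\label{sec:codim}

In this section, we prove Theorem~\ref{thB}. Fix a squarefree $N$ and a support $\phi$ with weights $\rho_n$ such that $h_k(\cA_\phi)^{K_0(N)}\neq0$. By \eqref{eq:dec}, we must show that $n\leq k+4\Omega(N)+1$.

By Lemma~\ref{level}, the blocks of $\phi$ have $K_0$-fixed vectors of pairwise coprime squarefree levels. So every $\sigma$ has trivial central character, and a ramified $\sigma$ occurs in only one block. Call the weights of the rank one blocks \emph{small}. Their characters are all trivial, so the runs are the maximal intervals of small weights.

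\subsection{Reduction to a product}

For a large chain $T$ of type $(d,m)$, let
\[Z_T=\{x\in\rho_n+\Z\mid|x-c_T|\leq\tfrac{m+1}2\}.\]
This interval is symmetric about $c_T$. If $c_T$ lies in the convex hull of a run $R$, call the links of $R$ with both weights in $Z_T$ \emph{close to $T$}, and let $b_T$ be their number. Otherwise put $b_T=0$.

In the first case, the symmetry of $T$ shows that $d$ is even and that each block of $T$ has half of its weights on each side of $R$. A weight in $R\setminus Z_T$ has distance greater than $1$, hence at least $\frac32$, from the center of each block of $T$. By Lemma~\ref{commute}, its block commutes with $T$.

We always have $b_T\leq m+1$. If $d=2$, then $\sigma$ comes from a modular form of even weight. In that case $x-c_T\in\frac m2+\Z$ for $x\in Z_T$, so $b_T\leq m$.

By \eqref{eq:ses}, we can add any undecided link to $L$ or to $C$ while keeping $h_k(\cA_\phi(L,C))^{K_0(N)}\neq0$. Do this first for all links between blocks of rank at least $2$. This determines the large chains, and from now on $T$ denotes one of them. Then do it for all links close to some $T$. Let $\phi_1,\dots,\phi_s$ be the $(E\setminus C)$-chains, listed by weakly decreasing center. Each is a large chain or a piece of a run.

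\begin{lemma}\label{reduce}
Every misordered pair for this partition commutes.
\end{lemma}
\begin{proof}
Such a pair consists of a large chain $T$ and a subinterval $Y$ of a piece $R'$ of a run, with $c_T$ in the convex hull of $R'$. By symmetry, assume $c_{R'}\leq c_T<c_Y$. All links inside $R'\cap Z_T$ belong to $L$. So $Y$ is either disjoint from $Z_T$ or contains $R'\cap Z_T$.

If $Y$ is disjoint from $Z_T$, or contains all of $Z_T$, the pair commutes by Lemma~\ref{commute}. Otherwise $Y\supset R'\cap Z_T$ and $Z_T\not\subset R'$. Since $c_{R'}\leq c_T$, the interval $Z_T$ extends above $R'$. Then $Y$ reaches from the top of $R'$ at least down to the bottom of $R'$ or of $Z_T$. In either case $c_Y\leq c_T$, which is a contradiction.
\end{proof}

By Proposition~\ref{factor} and Lemmas~\ref{kostant} and \ref{level}, we can now write $k=\inv+\sum k_i$ and $N=\prod N_i$, with $h_{k_i}(\cA_{\phi_i}(L_i,\emptyset))^{K_0(N_i)}\neq0$. Lemma~\ref{speh} bounds $k_i$ for the large chains, and Proposition~\ref{run}(b) bounds it for the pieces of runs. Compared with the bound for a whole run, a close link loses $1$ if it lies in $C$ and $2$ if it lies in $L$.

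Let $t$ be the number of ramified large chains. Each of them has $N_i>1$. Writing $(d_T,m_T)$ for the type of $T$, we obtain
\begin{equation}\label{eq:bound}
k\geq\inv+\sum_T\big(\kappa(d_T,m_T)-d_Tm_T-2b_T\big)+n-\#\{\text{runs}\}-(\Omega(N)-t).
\end{equation}

\subsection{The proof of Theorem~\ref{thB}}

For $x\in\rho_n$ not a weight of $T$, let $\omega_T(x)$ be the smaller of the numbers of weights of $T$ above and below $x$. Then $x$ forms at least $\omega_T(x)$ inversions with $T$. Let $\alpha_T$ be the sum of $\omega_T(x)$ over all such $x$, and let $\beta_T$ be the sum over the small ones. Sharing each inversion between two large chains equally gives
\[\inv\geq\tfrac12\sum_T(\alpha_T+\beta_T).\]
Let $a_T\leq 2d_T$ be the number of adjacent pairs consisting of a weight of $T$ and a small weight. Each end of a run lies in such a pair or at an end of $\rho_n$. So there are at most $1+\frac12\sum a_T$ runs. Thus \eqref{eq:bound} gives
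\begin{equation}\label{eq:final}
k+\Omega(N)-t\geq n-1+\sum_Ts_T,\qquad
s_T=\kappa(d_T,m_T)-d_Tm_T+\tfrac12(\alpha_T+\beta_T-a_T)-2b_T.
\end{equation}

\begin{lemma}\label{count}
We have $s_T\geq-4$ if $T$ is ramified, and $s_T\geq0$ otherwise.
\end{lemma}
\begin{proof}
We drop the subscript $T$.

\textbf{Case 1.} Suppose that $T$ is ramified. Then $m=1$ and $\kappa=\frac{(d-2)^2-\bar d}4\geq d-3$. Let $j$ be the number of gaps between successive weights of $T$ that contain a small weight. Then $a\leq2j+2$ and $\alpha\geq\beta\geq j$. If $b>0$, the middle gap contains at least $b+1$ small weights, so $\beta\geq j-1+\frac d2(b+1)$.

If $b=0$ or $d\geq4$, it follows that $s\geq\kappa-d-1\geq-4$. In the remaining case $d=2$ and $b=1$. Then $\beta\geq2$ and $a\leq4$, so $s\geq0-2+2-2-2=-4$.

\textbf{Case 2.} Suppose that $T$ is unramified. Let $u$ be the difference between the largest and smallest weights of one of its blocks. Chenevier--Lannes \cite[Theorem F]{CL} list all algebraic cuspidal representations of $\mathrm{PGL}_d$ of level one with $u\leq22$. Their list shows that
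\[u\geq11\ \text{ if }d=2,\qquad u\geq19\ \text{ if }d=4,\qquad u\geq22\ \text{ for all other }d\geq3.\]
Exactly $u+m-dm$ weights lie in the gaps of $T$, and each contributes at least $\frac m2$ to $\frac12(\alpha+\beta)$. If $b>0$, then $b+1$ of them contribute $\frac{dm}2$. Put $\gamma=0$ if $b=0$, and $\gamma=\frac12m(d-1)(b+1)-2b$ otherwise. Since $a\leq2d$, we have $s\geq s'+\gamma$, where
\[
s'=\kappa-dm-d+\frac m2(u+m-dm)=\frac{m^2(d-1)(d-2)}4+\frac{m(2u-7d-\bar d)}4-(d-1).
\]

If $d=2$, then $s'\geq2m-1\geq1$. Also $b\leq m$, so $\gamma\geq\frac12b(b-3)\geq-1$.

If $d\geq3$, then $\gamma\geq0$. Indeed, when $b>0$ the rank $d$ is even, so either $m(d-1)\geq4$, or $(d,m)=(4,1)$ and $b\leq2$. Finally, using $m^2\geq m$, $\bar d\leq1$ and $d-1\leq m(d-1)$, we get
\[s'\geq\frac m4\big((d-7)^2+2u-44\big)\geq0.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thB}]
By \eqref{eq:final} and Lemma~\ref{count}, we have $n\leq k+1+\Omega(N)+3t$. Since $t\leq\Omega(N)$, this gives $n\leq k+4\Omega(N)+1$.
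\end{proof}

\end{document}
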